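\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\EE{{\mathbb E}}

\begin{document}
\title{Uniform Tur\'an density 8/27 without\\ the hypergraph regularity method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a hypergraph $H$, introduced by Erd\H os and S\'os,
is the edge density that forces a copy of $H$ when it is required on all vertex subsets of linear size.
Garbe, I\v lkovi\v c, Kr\'a\v l, Ku\v cer\'ak and Lamaison gave a coloring condition
under which a $3$-uniform hypergraph has uniform Tur\'an density $8/27$.
Both their proof and the later derivation from Lamaison's palette theorem rest on the hypergraph regularity method.
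We give a short self-contained proof that avoids this method.
The upper bound needs only Ramsey's Theorem, a variance computation and classical inequalities.
\end{abstract}

\section{Introduction}

Tur\'an problems ask how many edges force a large hypergraph to contain a given one.
Erd\H os and S\'os~\cite{ErdS82} proposed a variant in which no large part of the host is allowed to be sparse.
All hypergraphs in this paper are $3$-uniform unless stated otherwise.
A hypergraph with vertex set $V$ is \emph{$(d,\varepsilon)$-dense}
if every $U\subseteq V$ with $|U|\ge\varepsilon|V|$ spans at least $d\binom{|U|}{3}$ edges.
The \emph{uniform Tur\'an density} of $H$ is the infimum of those $d$ for which there is $\varepsilon>0$ such that
all sufficiently large $(d,\varepsilon)$-dense hypergraphs contain $H$.\footnote{This is the standard definition.
The words ``for every $\varepsilon$'' in the definition printed in~\cite{GarIKKL} should be read as ``for some $\varepsilon$'',
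since $\varepsilon=1$ gives the classical Tur\'an density.}

This density is $1/4$ for the tetrahedron with one edge removed~\cite{GleKV16,ReiRS18a}, and
it was recently shown to be $1/2$ for the tetrahedron~\cite{KieKLLSW,Buc}.
Reiher, R\"odl and Schacht~\cite{ReiRS18} described the hypergraphs for which it is zero, and
the values $1/27$ and $4/27$ were obtained in~\cite{GarKL24} and~\cite{BucCKMM23}, respectively.
The survey~\cite{Rei20} gives further background.

The result that concerns us is stated in terms of palettes.
A \emph{palette} $\Phi$ is a set of ordered triples of colors.
A hypergraph is \emph{$\Phi$-colorable} if its vertices can be numbered $1,\ldots,n$ and
each pair $i<j$ can be given a color $c_{ij}$ so that
$(c_{ij},c_{jk},c_{ik})\in\Phi$ for every edge $\{i,j,k\}$ with $i<j<k$.
Let
\begin{align*}
\Phi_3 & = \{(\alpha^1,\beta^1,\omega),\ (\alpha^2,\omega,\gamma^2),\ (\omega,\beta^3,\gamma^3)\},\\
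\Phi_8 & = \{\beta,\gamma\}\times\{\alpha,\gamma\}\times\{\alpha,\beta\}.
\end{align*}

\begin{theorem}[Garbe, I\v lkovi\v c, Kr\'a\v l, Ku\v cer\'ak and Lamaison~\cite{GarIKKL}]
\label{thm:main}
If a $3$-uniform hypergraph is $\Phi_3$-colorable and is not $\Phi_8$-colorable,
then its uniform Tur\'an density equals $8/27$.
\end{theorem}

The difficulty lies in the upper bound.
The proof in~\cite{GarIKKL} passes to partitioned hypergraphs by a theorem of Reiher~\cite[Theorem 3.3]{Rei20},
which contains the hypergraph regularity lemma and its embedding lemma, and
then applies eight Ramsey-type selections.
The shortest other proof that we know uses the theorem of Lamaison~\cite{Lam}
that palettes determine the uniform Tur\'an density.
Indeed, by the AM--GM inequality,
a palette with $k$ colors and more than $8k^3/27$ triples has a color that occurs in all three positions, and
this color can serve as $\omega$.
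However, Lamaison's theorem is itself deduced from Reiher's theorem, by a further sampling and Ramsey argument.

Our proof uses neither theorem.
It never partitions the pairs of vertices, and it takes place in the host hypergraph itself.
We order the host and pass to a linear-size vertex subset
on which the copies of all small ordered hypergraphs are evenly distributed (Lemma~\ref{lm:subset}).
Density above $8/27$ gives many copies of a single five-vertex ordered hypergraph $B$ (Lemma~\ref{lm:book}), and
hence many copies of its blowups.
One application of the Cauchy--Schwarz inequality shows that
splitting a vertex in a suitable way hardly changes the number of copies of a hypergraph (Lemma~\ref{lm:split}).
Finally, such splits turn every $\Phi_3$-colorable hypergraph into a subhypergraph of a blowup of $B$.

Several of these ingredients come from earlier work.
The closest argument is due to Li and Liu~\cite[Section 2]{LiL}.
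To characterize vanishing densities in higher uniformities,
they split and reorder vertices by second moment estimates and finish with Jensen's inequality.
They do so in spreadable random hypergraphs with an independence property,
which they extract from the host by the hypergraph regularity method.
The point of Lemma~\ref{lm:split} is that no such extraction is needed, as even distribution over vertex subsets suffices.
The lemma is also close in spirit to Hrushovski's independence theorem for measures~\cite{Hru12}.
Lemma~\ref{lm:subset} is an ordered version of the quasirandom subset lemma for graphs~\cite{Rod86,ConF12},
with a proof in the manner of Duke, Lefmann and R\"odl~\cite{DukLR95}.
The AM--GM step in Lemma~\ref{lm:book} is taken from~\cite{GarIKKL}, and
the count of blowups goes back to Erd\H os~\cite{Erd64}.

Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and
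Proposition~\ref{prop:lower} in Section~\ref{sec:construct}.
The latter section also recalls why hypergraphs as in the theorem exist.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$.
Let $V$ be a finite linearly ordered set, and let $V^{(k)}$ be the set of its increasing $k$-tuples.
For $X,Y\subseteq V$, the notation $X<Y$ means that all of $X$ precedes all of $Y$.
A \emph{relation} of \emph{arity} $k$ is a subset $A\subseteq V^{(k)}$, which we identify with its indicator function.
For $U\subseteq V$, let $p_U(A)$ be the average of $A$ over $U^{(k)}$.
We say that $A$ is \emph{$\varepsilon$-quasirandom on $U$} if
\begin{equation}
\label{eq:quasi}
\Big|\sum_{x\in U^{(k)}}\big(A(x)-p_U(A)\big)\,\psi_1(x_1)\cdots\psi_k(x_k)\Big|\le\varepsilon|U|^k
\end{equation}
for all weights $\psi_1,\ldots,\psi_k:U\to[-1,1]$.
Below, ``sufficiently large'' is always meant in terms of the parameters fixed earlier.

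\begin{lemma}
\label{lm:subset}
For all positive integers $K$ and $r$ and every $\varepsilon>0$, there is $\kappa>0$ with the following property.
Given at most $r$ relations of arity at most $K$ on a sufficiently large ordered set $V$,
there is $U\subseteq V$ on which all of them are $\varepsilon$-quasirandom and
whose size is at least $\kappa|V|$ and divisible by $K$.
\end{lemma}

\begin{proof}
Let $t\ge 2^{K+1}(K^2+2)/\varepsilon$ be a multiple of $K$.
By Ramsey's Theorem, there is $N$ such that,
however the subsets of $[N]$ of size at most $K$ are colored with $(t+1)^r$ colors,
there is a $t$-element set within which the color of a subset depends only on its size.
Set $s=rN^Kt^{K+2}$ and $\kappa=1/(2Nt^s)$.

Consider subsets $W_1<\cdots<W_N$ of $V$ with a common size $w$ divisible by $t$.
For a given relation $A$ of arity $k$ and $e\in[N]^{(k)}$,
let $d(A,e)$ be the average of $A$ over $\prod_{i\in e}W_i$.
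The sum $Q$ of the squares of all these numbers is at most $rN^K$.
Call the sets $W_i$ \emph{stable} if no $d(A,e)$ changes by more than $1/t$
when they are replaced with arbitrary subsets $Y_i\subseteq W_i$ of size $w/t$.

Suppose that some subsets $Y_i$ violate this condition.
Divide each $W_i$ into $t$ equal parts, one of them $Y_i$, and
replace $W_i$ with one of its parts, chosen uniformly and independently.
The expected new value of each $d(A,e)$ is its old value, and
one of the new values has variance greater than $t^{-K}\cdot t^{-2}$.
So some outcome increases $Q$ by more than $t^{-K-2}$, which can happen fewer than $s$ times in a row.
If we start with $w$ equal to the largest multiple of $t^s$ not exceeding $|V|/N$,
we therefore reach stable sets with $w\ge\kappa|V|$.

Color each $e$ with the list of the integers $\lfloor t\,d(A,e)\rfloor$ over the given relations $A$ of arity $|e|$.
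Let $J\subseteq[N]$ be the $t$-element set provided by the choice of $N$, and let $U=\bigcup_{i\in J}W_i$, so that $|U|=tw$.
Fix one of the relations $A$, of arity $k$.
There is $p\in[0,1]$ such that $|d(A,e)-p|\le1/t$ for all $e\in J^{(k)}$.
We claim that all $X_1,\ldots,X_k\subseteq U$ satisfy
\begin{equation}
\label{eq:sets}
\Big|\sum_{x\in U^{(k)}\cap(X_1\times\cdots\times X_k)}\big(A(x)-p\big)\Big|\le\frac{K^2+2}{t}\,|U|^k.
\end{equation}
At most $K^2|U|^k/t$ tuples have two entries in the same set $W_i$.
The other tuples form at most $t^k$ boxes $\prod_j(X_j\cap W_{i_j})$ with $(i_1,\ldots,i_k)\in J^{(k)}$, and
each box contributes at most $2w^k/t$ in absolute value.
This is clear if one of its sides has fewer than $w/t$ elements.
Otherwise, averaging over its subboxes with sides of size $w/t$ and using stability,
we see that the average of $A$ over the box is within $2/t$ of $p$.
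This proves~\eqref{eq:sets}.

The case $X_1=\cdots=X_k=U$ shows that replacing $p$ with $p_U(A)$ at most doubles the bound in~\eqref{eq:sets}.
The sum in~\eqref{eq:quasi} is linear in each weight, so it is enough to consider weights with values $\pm1$.
Each such weight is a difference of two indicator functions, which costs a further factor of $2^k$.
Hence \eqref{eq:quasi} holds by the choice of $t$.
\end{proof}

\section{Embedding}
\label{sec:upper}

An \emph{ordered hypergraph} is a hypergraph with a linear order on its vertices.
Let $F$ and $G$ be ordered hypergraphs, where $F$ has $k$ vertices and $G$ has vertex set $V$.
A tuple $x\in V^{(k)}$ is a \emph{copy} of $F$
if mapping the $i$-th vertex of $F$ to $x_i$ for every $i$ takes all edges of $F$ to edges of $G$.
The copies of $F$ form a relation $A$, and we write $p_U(F)$ for $p_U(A)$.

Let $B$ be the ordered hypergraph on $[5]$ with the edges $124$, $234$ and $245$.
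Thus the pair $24$ extends to an edge on its left, in its middle and on its right.
The next lemma is the only place in this section where the value $8/27$ plays a role.

\begin{lemma}
\label{lm:book}
For every $d>8/27$, there are $b>0$ and $\varepsilon_0>0$ such that
every ordered $(d,\varepsilon_0)$-dense hypergraph with a sufficiently large vertex set $V$
contains at least $b|V|^5$ copies of $B$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $d-35\eta\ge(2/3+\eta)^3$.
Let $\kappa$ be given by Lemma~\ref{lm:subset} for $K=2$, $r=3$ and $\varepsilon=\eta$, and
set $\varepsilon_0=\kappa$ and $\theta=\eta\kappa^3$.
Let $L$ consist of the pairs $(x,y)\in V^{(2)}$ that form an edge with at least $\theta|V|$ vertices $z<x$.
Define $M$ and $R$ in the same way with $x<z<y$ and $z>y$, respectively.
Take $U\subseteq V$ with $|U|\ge\kappa|V|$ on which $L$, $M$ and $R$ are $\eta$-quasirandom, and
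set $\lambda=p_U(L)$, $\mu=p_U(M)$ and $\rho=p_U(R)$.

All but at most $3\binom{|V|}{2}\theta|V|\le2\eta|U|^3$ edges $\{x,y,z\}$ with $x<y<z$
satisfy $(x,y)\in R$, $(y,z)\in L$ and $(x,z)\in M$.
Moreover,
\[\sum_{(x,y,z)\in U^{(3)}}R(x,y)L(y,z)M(x,z)\le\lambda\mu\rho\binom{|U|}{3}+3\eta|U|^3.\]
To see this, replace $R$, $L$ and $M$ with $\rho$, $\lambda$ and $\mu$, one at a time.
When the vertex outside the pair in question is fixed,
the other two factors and the order constraints involving that vertex are weights on the two remaining vertices.
So, by~\eqref{eq:quasi}, each replacement changes the sum by at most $\eta|U|^3$.

The set $U$ spans at least $d\binom{|U|}{3}$ edges, and $|U|^3\le7\binom{|U|}{3}$ as $U$ is large.
It follows that $\lambda\mu\rho\ge d-35\eta\ge(2/3+\eta)^3$, and
the AM--GM inequality gives $\lambda+\mu+\rho\ge2+3\eta$.
Hence at least $3\eta\binom{|U|}{2}\ge\eta\kappa^2|V|^2$ pairs belong to $L\cap M\cap R$.
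Each of them is the image of the pair $24$ in at least $(\theta|V|)^3$ copies of $B$,
so we can take $b=\eta\kappa^2\theta^3$.
\end{proof}

We now come to the main step.
Let $F$ be an ordered hypergraph with vertices $u<v$ such that $u$ lies in no edge.
Let $S$ be a set of edges containing $v$, and let $T$ be the set of the vertices other than $v$ in these edges.
Suppose that
\begin{itemize}
\item[(S1)] every edge of $F$ that contains both $v$ and a vertex of $T$ belongs to $S$, and
\item[(S2)] no vertex of $T$ lies between $u$ and $v$.
\end{itemize}
Then the ordered hypergraph obtained by replacing $v$ with $u$ in all edges of $S$ is called a \emph{split} of $F$.

\begin{lemma}
\label{lm:split}
Let $K$ be a positive integer and $\delta\in(0,1)$.
Let $U$ be a set of vertices of an ordered hypergraph $G$ such that $|U|\ge K/\delta$ and $K$ divides $|U|$.
Suppose that, for every ordered hypergraph with at most $K$ vertices,
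its copies in $G$ form a relation that is $(\delta/K^K)$-quasirandom on $U$.
If $F$ has $K$ vertices and $F'$ is a split of $F$, then $|p_U(F)-p_U(F')|\le4\sqrt{\delta}$.
\end{lemma}

\begin{proof}
Let $[K]$ be the vertex set of $F$, and let $u$, $v$, $S$ and $T$ be as above.
Divide $U$ into sets $I_1<\cdots<I_K$ of size $w=|U|/K$, and choose $x_i\in I_i$ uniformly and independently.
Let $P$ and $P'$ be the probabilities that $(x_1,\ldots,x_K)$ is a copy of $F$ and of $F'$, respectively.
Using the indicators of the sets $I_i$ as weights in~\eqref{eq:quasi},
we get $|P-p_U(F)|\le\delta$ and $|P'-p_U(F')|\le\delta$.
So it suffices to show that $(P-P')^2\le4\delta$.

For $y\in I_u\cup I_v$, map $v$ to $y$ and every other vertex $i$ to $x_i$.
Let $f(y)$, $g(y)$ and $h$ be the indicators of the events that, respectively,
the edges in $S$, the other edges containing $v$, and the edges avoiding $v$ are all mapped to edges of $G$.
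None of these depends on $x_u$ or $x_v$, and
\[P=\EE\big[h\,f(x_v)\,g(x_v)\big],\qquad P'=\EE\big[h\,f(x_u)\,g(x_v)\big].\]
The function $f$ depends only on the vertices $x_i$ with $i\in T$, while $g$ does not depend on them by (S1).
Define $\psi:U\to[-1,1]$ to be equal to $g$ on $I_v$,
to the constant $-\frac1w\sum_{y\in I_v}g(y)$ on $I_u$, and to zero elsewhere.
In the rest of the proof, $y$ and $z$ range over $I_u\cup I_v$.
We have $\sum_y\psi(y)=0$, and averaging over $x_u$ and $x_v$ gives
$P-P'=\frac1w\,\EE\big[h\sum_y\psi(y)f(y)\big]$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
(P-P')^2\le\frac{1}{w^2}\,\EE\sum_{y,z}\psi(y)\psi(z)f(y)f(z).
\end{equation}

Fix the vertices $x_i$ with $i\notin T$; this fixes $\psi$.
Write $\EE_T$ for the expectation over the remaining vertices.
Let $D$ be the ordered hypergraph on $T\cup\{u,v\}$ formed by the edges in $S$ and their versions with $u$ in place of $v$.
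Consider any $y<z$.
By (S2), the map $u\mapsto y$, $v\mapsto z$, $i\mapsto x_i$ for $i\in T$ is increasing,
no matter which of the sets $I_u$ and $I_v$ contain $y$ and $z$.
It gives a copy of $D$ exactly when $f(y)f(z)=1$.
Apply~\eqref{eq:quasi} to the copies of $D$,
with the weight $\psi$ at both $u$ and $v$ and the indicator of $I_i$ at each $i\in T$.
After division by $w^{|T|}$, we obtain
\[\Big|\sum_{y<z}\psi(y)\psi(z)\big(\EE_T[f(y)f(z)]-p_U(D)\big)\Big|\le\delta w^2.\]
The terms with $y>z$ have the same sum, and those with $y=z$ contribute at most $2w$.
Since $\sum_{y,z}\psi(y)\psi(z)=0$, the unknown density $p_U(D)$ cancels, and so
\[\EE_T\sum_{y,z}\psi(y)\psi(z)f(y)f(z)\le2\delta w^2+2w\le4\delta w^2.\]
Together with~\eqref{eq:cs}, this completes the proof.
\end{proof}

The upper bound now follows.

\begin{theorem}
\label{thm:upper}
Every $\Phi_3$-colorable $3$-uniform hypergraph $H$ has uniform Tur\'an density at most $8/27$.
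\end{theorem}

\begin{proof}
Let $[n]$ be the vertex set of $H$, numbered so that colors $c_{ij}$ witness the colorability.
Rename the colors of $\Phi_3$ as pairs of vertices of $B$:
\[\omega=24,\quad\alpha^1=23,\quad\beta^1=34,\quad\alpha^2=12,\quad\gamma^2=14,\quad\beta^3=45,\quad\gamma^3=25.\]
The three triples of $\Phi_3$ then list the pairs of the edges $234$, $124$ and $245$.
Thus every edge $e$ of $H$ has an increasing map $\sigma_e$ onto an edge of $B$ such that
$c_{ij}$ is the pair $\sigma_e(i)\sigma_e(j)$ for all $i<j$ in $e$.
In particular, if edges $e$ and $e'$ share two vertices, then $\sigma_e$ and $\sigma_{e'}$ agree on both.

We first split $H$ into a subhypergraph of a blowup of $B$.
Order $[5]\times[n]$ lexicographically, and
let $B_n$ be the ordered hypergraph on this set whose edges are all triples with first coordinates forming an edge of $B$.
Let $F_0$ be the ordered hypergraph on the same set obtained by placing each vertex $i$ of $H$ at $(5,i)$.
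Go through the elements $(a,i)$ of $[4]\times[n]$ in increasing order.
At the step $(a,i)$, replace $v=(5,i)$ with $u=(a,i)$ in those edges
that come from edges $e$ of $H$ with $i\in e$ and $\sigma_e(i)=a$.
This produces $F_1,\ldots,F_{4n}$.
In the end, each edge $e$ of $H$ has become $\{(\sigma_e(i),i):i\in e\}$, so $F_{4n}$ is a subhypergraph of $B_n$.

Each step is a split.
The vertex $u$ lies in no edge before the step.
Suppose that an edge shares $v$ and another vertex with an edge moved in this step.
Second coordinates never change, so the corresponding edges $e'$ and $e$ of $H$ share $i$ and another vertex.
Hence $\sigma_{e'}(i)=\sigma_e(i)=a$, which gives (S1).
For (S2), let $j\ne i$ be a vertex of an edge $e$ moved in this step.
If $j<i$, then $\sigma_e(j)<a$, so $j$ has already been moved in this edge to $(\sigma_e(j),j)$, which precedes $u$.
If $j>i$, then $\sigma_e(j)>a$, so $j$ is still at $(5,j)$, which follows $v$.

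Now fix $d>8/27$, and let $b$ and $\varepsilon_0$ be as in Lemma~\ref{lm:book}.
Set $K=5n$ and choose $\delta\in(0,1)$ with $16n\sqrt{\delta}<b^{n^5}/2$.
Let $\kappa$ be given by Lemma~\ref{lm:subset} for $K$ and $\varepsilon=\delta/K^K$,
where $r$ is the number of ordered hypergraphs with at most $K$ vertices.
We show that every sufficiently large $(d,\varepsilon_0\kappa)$-dense hypergraph $G$ contains $H$.
Order the vertex set $V$ of $G$ arbitrarily.
Lemma~\ref{lm:subset} gives a set $U$ with $|U|\ge\kappa|V|$ that satisfies the assumptions of Lemma~\ref{lm:split}.
The subhypergraph induced by $U$ is $(d,\varepsilon_0)$-dense, so it has at least $b|U|^5$ copies of $B$.

To count copies of $B_n$, choose $x_{a,i}\in U$ for $(a,i)\in[5]\times[n]$ uniformly and independently.
For $0\le a\le5$, let $E_a$ be the event that
$(x_{1,i_1},\ldots,x_{a,i_a},x_{a+1,1},\ldots,x_{5,1})$ is a copy of $B$ for all $i_1,\ldots,i_a\in[n]$.
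Given the chosen vertices whose first index is not $a$,
the event $E_a$ is an intersection of $n$ independent events, each with the same conditional probability as $E_{a-1}$.
By Jensen's inequality, $\Pr(E_a)\ge\Pr(E_{a-1})^n$.
Since $\Pr(E_0)\ge b$, we get $\Pr(E_5)\ge b^{n^5}$.
The $K$ chosen vertices are distinct with probability at least $1-K^2/|U|$.
Conditioned on this, they form a uniformly random $K$-element subset of $U$,
which in increasing order is a copy of $B_n$ whenever $E_5$ holds.
As $U$ is large, $p_U(B_n)\ge b^{n^5}-K^2/|U|\ge b^{n^5}/2$.

Applying Lemma~\ref{lm:split} to each of the $4n$ splits, we conclude that
\[p_U(F_0)\ge p_U(F_{4n})-16n\sqrt{\delta}\ge p_U(B_n)-16n\sqrt{\delta}>0.\]
So $G$ contains a copy of $F_0$, and therefore it contains $H$.
\end{proof}

\section{Constructions}
\label{sec:construct}

The two arguments in this section are known and are included for completeness.
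The first is the random construction that originates with R\"odl~\cite{Rod86}.
It uses McDiarmid's inequality~\cite{McD89}:
if $X$ is a function of $m$ independent random variables and changing any one of them changes $X$ by at most $c$,
then $\Pr(X\le\EE X-s)\le\exp(-2s^2/(mc^2))$ for all $s>0$.

\begin{proposition}
\label{prop:lower}
A $3$-uniform hypergraph $H$ that is not $\Phi_8$-colorable has uniform Tur\'an density at least $8/27$.
\end{proposition}

\begin{proof}
Fix $d<8/27$ and $\varepsilon>0$.
Give each pair $i<j$ in $[N]$ a color $c_{ij}\in\{\alpha,\beta,\gamma\}$ uniformly and independently, and
let $G$ consist of the triples $i<j<k$ with $(c_{ij},c_{jk},c_{ik})\in\Phi_8$.
All subhypergraphs of $G$ are $\Phi_8$-colorable, so $G$ does not contain $H$.
The number of edges spanned by a set $U$ has expectation $\frac{8}{27}\binom{|U|}{3}$, and
recoloring one pair changes it by at most $N$.
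If $|U|\ge\varepsilon N$, this number is thus smaller than $d\binom{|U|}{3}$ with probability $e^{-\Omega(N^2)}$.
There are at most $2^N$ sets $U$, so $G$ is $(d,\varepsilon)$-dense with positive probability for all large $N$.
\end{proof}

The second argument is from~\cite{GarIKKL} and shows that the value $8/27$ is attained.

\begin{proposition}
\label{prop:exist}
Some $3$-uniform hypergraph is $\Phi_3$-colorable and not $\Phi_8$-colorable.
\end{proposition}

\begin{proof}
Take a maximal family of $5$-element subsets of $[n]$, no two of which share a pair.
It has $m\ge\binom{n}{5}/\big(10\binom{n-2}{3}\big)=n(n-1)/200$ members.
Mark one pair in each member, uniformly and independently, and
let the edges of $H$ be the triples that lie in a member and contain its marked pair.
Each edge has one marked pair, and its other two pairs lie in no other edge.
Since $\omega$ occurs in every position in $\Phi_3$,
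coloring the marked pairs with $\omega$ extends to a $\Phi_3$-coloring of $H$.

A vertex order in which $H$ contains a copy of $B$ admits no $\Phi_8$-coloring,
because the edges $245$, $124$ and $234$ forbid the colors $\alpha$, $\beta$ and $\gamma$, respectively, on the pair $24$.
In a fixed order, each member is a copy of $B$ with probability $1/10$, independently of the others.
So $H$ is $\Phi_8$-colorable with probability at most $n!\,(9/10)^m$, which is less than one for large $n$.
\end{proof}

\section{Conclusion}

Apart from Lemma~\ref{lm:book} and the renaming of the colors, Section~\ref{sec:upper} uses nothing specific to $B$.
For example, let $B$ be a single edge.
The analogue of Lemma~\ref{lm:book} is then trivial for every $d>0$, and
the same proof shows that hypergraphs colorable by the palette $\{(\alpha,\beta,\gamma)\}$ have uniform Tur\'an density zero.
This is the harder direction of the theorem of Reiher, R\"odl and Schacht~\cite{ReiRS18},
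again obtained without the hypergraph regularity method.
The argument applies to palettes formed by the pairs of the edges of a fixed ordered hypergraph, and
it does not reprove Lamaison's theorem~\cite{Lam}.
It would be interesting to know whether that theorem has an equally elementary proof.

\end{document}
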